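# Between Exponential and Factorial: Consecutive Patterns and Thin Timed Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of permutations avoiding a finite set of consecutive patterns, and the volume of a timed regular language, are both governed by integral operators. When the spectral radius is zero (the *thin* case), the operator gives no rate of growth. We determine both quantities up to a factor $2^{O(n)}$, whether thin or not. Up to $O(n)$, their logarithms are $n$ times a finite combination of $\log n,\log\log n,\dots$ with computable rational coefficients. In particular, a class defined by consecutive patterns either grows at most exponentially or grows like $(n!)^{\beta+o(1)}$ for a rational $\beta>0$. The coefficients are optimal mean rewards in a tower of finite graphs, obtained by iterating a refinement that Asarin, Degorre, Dima and Jacobo Inclán introduced to compute bandwidth.

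**Keywords:** consecutive patterns · timed automata · volume · factorization forests

## 1 Introduction

Words avoiding finitely many factors are counted by a transfer matrix. Two continuous versions of this classical problem have been studied in depth. One asks for the number $\alpha_n(S)$ of permutations of length $n$ that avoid a finite set $S$ of consecutive patterns [9,10]. The other asks for the volume $V_n$ of the words of length $n$ in a timed regular language [2]. Basset [4] showed that the two subjects are closely related.

In both, an integral operator replaces the matrix, and the instances fall into two classes:

- **thick:** $\alpha_n(S)/n!$, or $V_n$, exceeds some $c^n$ with $c>0$ infinitely often, and the spectral radius gives the exponential rate;
- **thin:** it decays faster than every exponential, and the spectral radius is zero.

The expansion of Ehrenborg, Kitaev and Perry [9] describes the thick case. In the thin case it says only that $\alpha_n(S)/n!=O(c^n)$ for all $c>0$. Basset and Asarin [5], see also [2], characterized thinness structurally, but all thin languages receive the same entropy $-\infty$. Particular thin classes have been enumerated, and Kitaev [14] found exponential sequences and double factorials among them. As far as we know, there was no general result on the rate in the thin case, not even the existence of $\lim \log\alpha_n(S)/(n\log n)$.

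We settle this case. Unless $\alpha_n(S)$ is eventually zero, there are computable rationals $1\ge\beta_1\ge\dots\ge\beta_p\ge0$ such that
$$\alpha_n(S)=2^{O(n)}\left(\frac{n^{\beta_1}}{(\log n)^{\beta_1-\beta_2}\,(\log\log n)^{\beta_2-\beta_3}\cdots}\right)^{n},$$
with $p-1$ factors in the denominator. Here $2^{O(n)}$ denotes a factor between two exponentials, and logarithms are in base 2. The same holds for $n!\,V_n$, up to periodicity in $n$. The lower-order terms do occur: $S=\{231,321,15243\}$ gives $2^{O(n)}(n/\log n)^{n/2}$.

The key idea comes from Asarin, Degorre, Dima and Jacobo Inclán [3], who compute the information per time unit of a timed language at a fixed precision. They observe that whether a transition is a degree of freedom depends on its context, and they record this context as a list of *recurrent faces*. An optimal cycle of the refined graph, interrupted by rare *resetting* cycles, gives their lower bound. Simon's theorem [17], applied to Puri's orbit graphs [16], gives their upper bound. We take over this refinement and both tools.

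Their factorization does not suffice here. At precision $\varepsilon$ it leaves $\varepsilon^{-O(1)}$ uncontrolled pieces, while counting permutations involves all precisions down to $1/n$. We add three ingredients. We count along all levels of a factorization tree at once, so that their contributions telescope. We apply the refinement again to its own optimal cycles, which yields the next coefficient. Finally, a rank argument shows that this iteration stops.

Factorization forests were used to obtain rational exponents for a different problem in [8]. A similar scale of iterated logarithms appears in the growth of varieties of Lie algebras [15].

Section 2 fixes the models, and Section 3 states the problem in a form that covers both applications. Section 4 presents the algorithm and the key lemmas. Section 5 collects the consequences. Full proofs are in the appendix.

## 2 Background

### 2.1 Patterns, timed languages and order automata

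A permutation *contains the consecutive pattern* $\tau$ if some $|\tau|$ adjacent entries are in the same relative order as $\tau$.

Our timed automata are those of [1]: nondeterministic, without silent transitions, with clocks starting at $0$ and guards comparing clocks with integers. We call such an automaton *bounded* if the delays in its accepted words are bounded. Its *volume* $V_n$ is the sum, over untimed words of length $n$, of the Lebesgue measure of the accepted timestamp vectors.

We treat both models through register automata over a dense order, in the following normal form.

**Definition 1.** An *order automaton* has finitely many states and edges, an initial state, some final states, and a finite alphabet of colours.

- A state $q$ has $d(q)$ registers, and the initial state has none. The registers hold values $0<y_1<\dots<y_{d(q)}<1$, which divide $(0,1)$ into *gaps* numbered $0,\dots,d(q)$.
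- An edge is a tuple $\delta=(q,a,g,R,q')$, where $g=g(\delta)$ is a gap of $q$ and $R\subseteq\{1,\dots,d(q)+1\}$ has $d(q')$ elements. It reads the colour $a$ with a value $x$ in gap $g$, inserts $x$ into the list, and keeps the values whose ranks lie in $R$.

We consider only inputs with pairwise distinct values. Acceptance then depends only on the colours and on the relative order of the values. Let $a_n$ be the number of accepted coloured permutations of length $n$, and let $K=1+\max_q d(q)$. A *cycle* is a nonempty closed path, not necessarily simple.

### 2.2 Simon's theorem

**Theorem 1 (Simon [17]).** For every finite monoid $O$ there is $H\ge1$ with the following property. For every morphism from a free monoid to $O$, each nonempty word has a factorization tree of height at most $H$ whose leaves are its letters and whose inner nodes are of two kinds. A *binary* node has two children. The children of an *idempotent* node all have the same idempotent image.

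### 2.3 Optimal cycles in finite graphs

Consider a graph with $V$ vertices, at least one cycle, and rewards in $\{0,1\}$ on its edges. Write $r(u)$ for the reward of a path $u$. Let $\beta$ be the maximum of $r(u)/|u|$ over cycles, and put $\operatorname{def}(u)=\beta|u|-r(u)$. An edge is *critical* if it lies on a cycle with $\operatorname{def}=0$. The following facts are standard.

**Lemma 1.** The number $\beta$ is rational. Every cycle of critical edges has $\operatorname{def}=0$. Every cycle $u$ uses non-critical edges at most $V^2\operatorname{def}(u)$ times. Both $\beta$ and the critical edges are computable in polynomial time.

## 3 Measuring order automata

### 3.1 Cuts and orbit graphs

A cut describes how a fixed threshold can move among the gaps. For an edge $\delta$ as above, let $\kappa(j)=|R\cap\{1,\dots,j\}|$.

**Definition 2.** Along $\delta$, a gap $i$ may *pass below* the new value if $i\le g$, and it then moves to $\kappa(i)$. It may *pass above* if $i\ge g$, and it then moves to $\kappa(i+1)$. A *cut* along a path is a sequence of such moves. For distinct positions $s,t$ of the path, write $s\prec t$ if every cut that passes above $t$ also passes above $s$.

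Only gap $g$ has a choice. We write $\delta^-=\kappa(g)$ and $\delta^+=\kappa(g+1)$ for its two outcomes.

**Lemma 2.** The relation $\prec$ is a strict partial order, and its restriction to a factor of the path is the order of that factor. A path from the initial state reads distinct values $x_1,\dots,x_n$ if and only if $s\prec t$ implies $x_s<x_t$.

Let $E(\pi)$ be the number of linear extensions of the order of a path $\pi$. There are $2^{O(n)}$ paths of length $n$, so
$$a_n=2^{O(n)}\max\{E(\pi):\pi\text{ accepting},\ |\pi|=n\}.\tag{1}$$

Following Puri [16], the *orbit graph* $\gamma(\pi)$ records the end states of $\pi$ and the pairs of gaps joined by a cut along $\pi$. Orbit graphs compose as relations. With an added identity, and a zero for non-paths, they form a finite monoid, and $\gamma$ is a morphism.

**Lemma 3.** For each path $\pi$ there are nondecreasing maps $\mathrm{lo}_\pi,\mathrm{hi}_\pi$ such that the cuts from gap $i$ end exactly in the gaps of the interval $[\mathrm{lo}_\pi(i),\mathrm{hi}_\pi(i)]$. Both maps compose along concatenation. If positions $s<t$ carry edges $\delta,\delta'$ and $w$ is the factor strictly between them, then
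$$s\prec t\iff \mathrm{hi}_w(\delta^-)<g(\delta'),\qquad t\prec s\iff \mathrm{lo}_w(\delta^+)>g(\delta').$$

### 3.2 Growth profiles and problem statement

Let $L_1(n)=\log n$ and $L_{k+1}(n)=\log L_k(n)$. A *profile* is a sequence of rationals $1\ge\beta_1\ge\dots\ge\beta_p\ge0$. Its function is
$$T(n)=\beta_1L_1(n)-\sum_{k=2}^{p}(\beta_{k-1}-\beta_k)L_k(n).$$

**Main Problem.** Given an order automaton, determine $\log a_n$ up to $O(n)$.

## 4 Growth computation

### 4.1 Informal discussion and three examples

Repeat a cycle many times and look at the copies of one position. If they can be ordered arbitrarily, each contributes about $\log n$ bits. If they form a chain, they contribute nothing. One might therefore expect $a_n\approx(n!)^\beta$, where $\beta$ is the best proportion of free positions. Three examples show that more can happen.

*Example 1.* Write a set partition block by block, in decreasing order of minima. Write each block as its minimum followed by its other elements in decreasing order. These permutations are counted by the Bell numbers [7], which are $2^{O(n)}(n/\log n)^n$.

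The loop that extends a block produces a chain. Starting new blocks frees its positions, but the minima form a chain themselves. One new block every $\log n$ steps costs only $O(n)$ bits in total. However, the order inside the blocks then removes $\log\log n$ bits from each position.

*Example 2.* For $S=\{231,321,15243\}$, we have $\alpha_n(S)=2^{O(n)}(n/\log n)^{n/2}$.

*Example 3.* Consider the timed automaton for $(ab+abc)^*$ with these guards and resets:

| event | guard | reset |
|---|---|---|
| $a$ | $9<x<10$ | $x$ |
| $b$ | $2<x<3,\ y>10$ | $y$ |
| $c$ | $4<x<5,\ z>10$ | $z$ |

Here $V_n=2^{O(n)}\,n^{-2n/3}(\log n)^{-n/3}$.

Examples 2 and 3 are verified in Appendix D.

### 4.2 Pre-processing

**Lemma 4.**

(a) For a set $S$ of patterns of length at most $m$, one can build an order automaton with $K\le m$, all states final, and $a_n=\alpha_n(S)$.

(b) For a bounded timed automaton with $c$ clocks, one can build an order automaton of exponential size with $K\le c+2$ and $a_n=n!\,V_n$.

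Part (b) uses the known correspondence between timed and register automata [11].

From now on we assume that $a_n>0$ infinitely often, and we delete the states that lie on no accepting path. The automaton then has a cycle.

### 4.3 Refining the automaton

The next definition and construction are those of [3], with gaps in place of the vertices of a clock region.

**Definition 3.** A *face list* at $q$ is a nonempty list $\ell=(\ell_1,\dots,\ell_k)$ of disjoint nonempty sets of gaps of $q$. A cycle $\sigma$ at $q$ *resets* $\ell$ if $\ell_i\times\ell_i\subseteq\gamma(\sigma)$ for every $i$. The list is *recurrent* if some cycle resets it.

**Construction 1.** The *refinement* $G(\mathcal A)$ has as states the pairs $(q,\ell)$ with $\ell$ recurrent. An edge $\delta$ from $q$ to $q'$ gives an edge from $(q,\ell)$ to $(q',\ell')$ when the lists have the same length and, for every $i$:

- each gap of $\ell_i$ has a $\gamma(\delta)$-successor in $\ell'_i$;
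- each gap of $\ell'_i$ has a $\gamma(\delta)$-predecessor in $\ell_i$.

This edge is *free in face $i$* if $g(\delta)\in\ell_i$ and $\delta^-,\delta^+\in\ell'_i$. Free edges have reward $1$, and the others have reward $0$.

Refined edges inherit $g$ and $R$. Thus $G(\mathcal A)$ is again an order automaton, apart from initial and final states, which play no role in the refinement. A path and its projection have the same cuts and the same order, and we use one name for both.

**Lemma 5.** Every cycle $u$ of $\mathcal A$ with an idempotent orbit graph lifts to a cycle $\hat u$ of $G(\mathcal A)$.

Every cycle has a power with an idempotent orbit graph. So $G(\mathcal A)$ has a cycle, and the construction can be iterated.

**Construction 2.** Put $\mathcal A_1=\mathcal A$. Let $\beta_k$ be the optimal mean reward of $G(\mathcal A_k)$, and let $\mathcal A_{k+1}$ consist of the critical edges of $G(\mathcal A_k)$. Level $k$ is *stable* if $\mathcal A_{k+1}$ has a cycle, at some state $(q,\ell)$, that itself resets $\ell$.

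**Lemma 6.** Some level $p\le2K-1$ is stable.

**Theorem 2.** Let $p$ be the first stable level. Then $(\beta_1,\dots,\beta_p)$ is a profile, computable in time $|\mathcal A|^{O(1)}2^{O(K^2\log K)}$. Its function $T$ satisfies:

- $\log a_n\le nT(n)+O(n)$ for all large $n$;
- $\log a_n\ge nT(n)-O(n)$ for all large $n$ in some infinite arithmetic progression, and for all large $n$ if every state is final.

### 4.4 An example of computation

Example 1 needs two states besides the initial one. State I stores the current minimum. State II also stores the last value. There are three kinds of edges:

- $\nu$ reads in gap $0$, keeps only the new value, and goes to I;
- $\mu$ goes from I to II, reading in gap $1$ and keeping both values;
- $\theta$ loops at II, reading in gap $1$ and keeping the minimum and the new value.

The cycle $\nu\mu$ resets the list $(\{1,2\})$, in which $\theta$ is free. Hence $\beta_1=1$.

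Gap $0$ cannot be reached from another gap, so $\nu$ is never free. Thus only copies of $\theta$ remain in $\mathcal A_2$. Along $\theta$, gap $2$ cannot return to gap $1$, so the recurrent faces of $\mathcal A_2$ are singletons and $\beta_2=0$. This level is stable, and the profile $(1,0)$ gives the Bell growth.

### 4.5 Lower bound: nesting the two cycles

Let $\Psi(\pi)$ be the maximum of $\sum_X|X|\log|X|$ over the partitions of the positions of $\pi$ into antichains $X$. The next lemma is an easy case of the link between linear extensions and chain polytopes [18,12].

**Lemma 7.** $\log E(\pi)\ge\Psi(\pi)-2|\pi|$.

As in [3], a resetting cycle makes the free positions on its two sides independent.

**Lemma 8.** Let $u$ be a cycle of $G(\mathcal A)$ at $(q,\ell)$, and let $\sigma$ reset $\ell$.

(a) Every product of copies of $u$ and $\sigma$ that contains $\sigma$ resets $\ell$.

(b) In $u\sigma u$, a position of the first $u$ and a position of the second $u$ are incomparable whenever they are free in the same face.

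(c) For $m\ge1$, we have $\Psi((u\sigma)^m)\ge m\,r(u)\log m+m\Psi(u)-m|u|\log(K+1)$.

We apply (c) once per level, with $|u|\approx\log n$. Define
$$T_p(x)=\beta_p\log x,\qquad T_k(x)=\beta_k\log\frac{x}{\log x}+T_{k+1}(\log x)\quad(k<p),$$
so that $T_1=T$.

**Proposition 1 (Lower bound).** For each $k\le p$ there is a state $q_k$ of $\mathcal A_k$ such that, for all large $n$, some cycle $\pi$ at $q_k$ satisfies
$$n-O(\log n)\le|\pi|\le n,\qquad\Psi(\pi)\ge nT_k(n)-O(n).$$

### 4.6 Upper bound: counting along a factorization tree

In this subsection $\mathcal A$ is any order automaton with a cycle, $\beta$ is the optimal mean reward of $G(\mathcal A)$, and $\mathcal A'$ is the critical part of $G(\mathcal A)$. The notation $\hat u$ refers to the specific lift built in the proof of Lemma 5.

The first step shows that the positions that are not free flow along boundedly many monotone lanes.

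**Lemma 9.** Fix an idempotent orbit graph $e$. For each cycle $u$ with $\gamma(u)=e$, one can assign to each non-free position of $\hat u$ one of $K$ *rising lanes* or $K$ *falling lanes*, so that the following holds. Let $\gamma(u)=\gamma(w)=\gamma(u')=e$, and let $s$ in $u$ and $t$ in $u'$ have the same lane. Then, in $uwu'$, we have $s\prec t$ if the lane is rising and $t\prec s$ if it is falling.

Next, divide a path $\pi$ of length $n$ into $N$ nonempty consecutive *blocks*. Apply Theorem 1 to $\gamma$, with the blocks as letters. For a node $u$ with parent $v$, put $\omega(u)=|v|/|u|$, where lengths count edges. Let $U$ be the set of children of idempotent nodes.

**Proposition 2.** With a constant depending only on $\mathcal A$,
$$\log E(\pi)\le\beta n\log N-\sum_{u\in U}\operatorname{def}(\hat u)\log\omega(u)+\sum_{B\text{ block}}\log E(B)+O(n).$$

The negative term charges for every non-critical edge. It forces most blocks of length $\log n$ to be nearly paths of $\mathcal A'$. To state this, let $\Phi_{\mathcal A}(x)$ be the maximum of $\log E(\pi)/|\pi|$ over the paths of $\mathcal A$ with $1\le|\pi|\le x$.

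**Proposition 3 (Upper bound).** For large $x$:

(a) $\Phi_{\mathcal A}(x)\le\beta\log x+O(1)$;

(b) $\Phi_{\mathcal A}(x)\le\beta\log(x/\log x)+\Phi_{\mathcal A'}(\log x)+O(1)$.

Theorem 2 follows from Propositions 1 and 3; see Appendix C.4.

## 5 Conclusions

### 5.1 Summarizing the results

**Theorem 3.**

1. For every finite set $S$ of consecutive patterns, either $\alpha_n(S)$ is eventually zero, or $\log\alpha_n(S)=nT(n)+O(n)$ for a computable profile. In the latter case $\alpha_n(S)=(n!)^{\beta_1+o(1)}$, and the growth is at most exponential exactly when $\beta_1=0$.
2. For every bounded timed automaton, either $V_n$ is eventually zero, or there is a profile, computable in exponential time, with $\log V_n\le n(T(n)-\log n)+O(n)$. Equality up to $O(n)$ holds along an infinite arithmetic progression. The language is thick exactly when $\beta_p=1$.
3. Every profile describes the growth of some order automaton. Every rational in $[0,1]$ is the exponent $\beta_1$ of some finite set of consecutive patterns.

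Items 1 and 2 are immediate from Lemma 4 and Theorem 2. Item 3 is proved in Appendix D.

### 5.2 Perspectives

Several questions remain:

- determining the exponential factor $2^{O(n)}$ in the thin case;
- deciding which full profiles arise from consecutive patterns, or from timed automata;
- finding the exact complexity of computing the profile;
- extending the classification from permutations to labelled trees.

## A Preliminaries

### A.1 On optimal cycles

*Proof of Lemma 1.* Every cycle decomposes into simple cycles. So $\beta$ is attained on a simple cycle and has denominator at most $V$. A simple cycle through a non-critical edge has at most $V$ edges and $\operatorname{def}\ge1/V$. This gives the bound $V^2\operatorname{def}(u)$.

Let $u$ be a cycle of critical edges. Complete each of its edges to a cycle with $\operatorname{def}=0$. The completing paths, taken in reverse order, form a closed path $u'$, possibly empty, with $\operatorname{def}(u)+\operatorname{def}(u')=0$. Both terms are nonnegative, so $\operatorname{def}(u)=0$.

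Karp's algorithm [13] computes $\beta$. Shortest paths for the weights $\beta-r$ then identify the critical edges. ∎

### A.2 On cuts

*Proof of Lemma 2.* Every gap of the source of an edge starts a move. Every gap of its target ends a move, because $\kappa$ is onto. Hence a cut along a factor extends to the whole path, which proves the claim about factors.

Any path can be run from any register contents, using distinct values $x_t$. Fix a threshold $\xi$ different from all the values involved. The successive gaps containing $\xi$ form a cut, which passes above $t$ exactly when $x_t<\xi$. If $x_t<x_s$, a threshold between them shows that $s\not\prec t$. Thus $s\prec t$ implies $x_s<x_t$ in every run. In particular $\prec$ is acyclic, and it is then transitive by its definition.

Conversely, consider a path from the initial state. Before step $t$, the registers hold the values of positions $s_1,\dots,s_d$, in this order, and these positions depend only on the path. By induction on $t$, a cut that is now in gap $i$ has passed above $s_j$ exactly when $j\le i$.

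Let $g$ be the gap read at step $t$. A cut passing above $t$ has $i\ge g$, so $s_j\prec t$ for $j\le g$. A cut that passed above some $s_j$ with $j>g$ has $i>g$, so $t\prec s_j$. Therefore values that respect $\prec$ fall in the required gap at every step. ∎

*Proof of Lemma 3.* Write $[\cdot]$ for the indicator of a condition. For an edge, put
$$\mathrm{lo}_\delta(i)=\kappa(i+[i>g]),\qquad \mathrm{hi}_\delta(i)=\kappa(i+[i\ge g]).$$
These maps are nondecreasing. Since $\kappa$ increases by steps of $0$ or $1$, the successors of the gaps from $i$ to $j$ are exactly the gaps from $\mathrm{lo}_\delta(i)$ to $\mathrm{hi}_\delta(j)$. The first two claims follow by composition.

The highest gap reached by passing below $s$ is $\delta^-$. So the highest gap that such a cut can occupy just before $t$ is $\mathrm{hi}_w(\delta^-)$. Some cut passes below $s$ and above $t$ exactly when this gap is at least $g(\delta')$. This is the first equivalence, and the second is symmetric. ∎

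### A.3 The two reductions

*Proof of Lemma 4.* For (a), store the last $m-1$ values and record their order of arrival in the state. Omit the edges that complete a forbidden pattern.

For (b), write the timestamps as $t_i=N_i+f_i$ with $N_i\in\mathbb N$ and $0\le f_i<1$, and put $t_0=0$. Outside a null set, $f_1,\dots,f_n$ are nonzero and distinct. Encode the $i$-th event, with label $a$, by the colour $(a,N_i-N_{i-1})$ and the value $f_i$. Boundedness ensures that finitely many colours suffice.

The registers hold the last value and the fractional part of the last reset time of each clock. A clock that was never reset needs no register. The state records the location and the role of each register. For each clock last reset at event $j$, it also records $N_i-N_j$, truncated at the largest constant plus two.

At event $i$, such a clock has a non-integer value with integer part $N_i-N_j-[f_i<f_j]$. So the order automaton can evaluate all guards. It also checks that $t_i>t_{i-1}$. Each accepted coloured permutation corresponds to a simplex of timestamps of volume $1/n!$, and these simplices partition the accepted words up to a null set. ∎

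### A.4 Lifting and termination

*Proof of Lemma 5.* The argument follows the lifting of conservative runs in [3]. The relation $e=\gamma(u)$ is transitive, and every gap has a successor. So some gap has a loop in $e$. Mutual reachability divides the gaps with loops into classes $C_1,\dots,C_k$, and $C_i\times C_i\subseteq e$.

For $0\le t\le|u|$, let $\ell_i^t$ be the set of gaps occupied at time $t$ by the cuts along $u$ that start and end in $C_i$. These sets are nonempty, and $\ell_i^0=\ell_i^{|u|}=C_i$.

If $\ell_i^t$ meets $\ell_j^t$, then $e$ leads from $C_i$ to $C_j$ and back, so $i=j$. If $u=u_1u_2$ with $|u_1|=t$, then $u_2uu_1$ resets $\ell^t$. So each $\ell^t$ is a recurrent face list.

Every gap of $\ell_i^t$ lies on a cut that stays in the $i$-th faces throughout. This gives both conditions of Construction 1. The lists $\ell^t$ define $\hat u$. ∎

*Proof of Lemma 6.* Define the *rank* of a cycle $u$ as $|\operatorname{im}\mathrm{lo}_u|+|\operatorname{im}\mathrm{hi}_u|$. It lies between $2$ and $2K$.

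Choose a state $z_{2K}$ on a cycle of $\mathcal A_{2K}$, and let $z_k$ be its projection to $\mathcal A_k$. Let $\rho_k$ be the least rank of a cycle at $z_k$. Cycles project to cycles, so $\rho_1\le\dots\le\rho_{2K}$. Only $2K-1$ values are available, so $\rho_p=\rho_{p+1}$ for some $p\le2K-1$.

Write $z_{p+1}=(z_p,\ell)$, and take a cycle $u$ at $z_{p+1}$ of rank $\rho_p$. Passing to a power cannot increase the rank, so we may assume that $\mathrm{lo}_u$ and $\mathrm{hi}_u$ are idempotent. Let $\sigma$ be a cycle of $\mathcal A_p$ at $z_p$ that resets $\ell$.

The images of $\mathrm{lo}_{u\sigma u}$ and $\mathrm{hi}_{u\sigma u}$ are contained in those of $\mathrm{lo}_u$ and $\mathrm{hi}_u$. The rank of $u\sigma u$ is at least $\rho_p$, so both inclusions are equalities.

Since $\mathrm{lo}_{u\sigma u}=\mathrm{lo}_{u\sigma u}\circ\mathrm{lo}_u$, this map restricts to a nondecreasing bijection of the finite chain $\operatorname{im}\mathrm{lo}_u$. Such a bijection is the identity. Hence $\mathrm{lo}_{u\sigma u}=\mathrm{lo}_u$, and likewise $\mathrm{hi}_{u\sigma u}=\mathrm{hi}_u$.

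By Lemma 3, $u$ and $u\sigma u$ join the same pairs of gaps. The cycle $u\sigma u$ resets $\ell$ by Lemma 8(a), whose proof is independent of this lemma. So $u$ resets $\ell$. ∎

## B Lower bound

*Proof of Lemma 7.* Let $n=|\pi|$, and take an optimal partition. Give each position $s$ of a class $X$ the weight $w_s=|X|/n$. A chain meets each class at most once, so its weight is at most $1$.

Let $h_s$ be the largest weight of a chain with top element $s$. If $s\prec t$, then $h_s\le h_t-w_t$. So every point of the box $\prod_s(h_s-w_s,h_s)\subseteq(0,1)^n$ respects $\prec$.

The points of $(0,1)^n$ that respect $\prec$ have volume $E(\pi)/n!$. Hence $E(\pi)\ge n!\prod_sw_s\ge4^{-n}2^{\Psi(\pi)}$. ∎

*Proof of Lemma 8.* By Construction 1, a cut that is in the $i$-th face at some time of $u$ extends forwards and backwards along $u$ within the $i$-th faces. Along $\sigma$, any gap of $\ell_i$ leads to any other. This proves (a).

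For (b), let $s$ and $t$ be free in face $i$. Pass $s$ on either side, and continue within face $i$ to the end of the first $u$. From the gap read at $t$, go backwards within face $i$ to the start of the second $u$. Join the two pieces along $\sigma$, and pass $t$ on either side. All four combinations of sides occur, so $s$ and $t$ are incomparable.

For (c), take an optimal partition of $u$. Split each class $X$ into its non-free part $X_0$ and the parts $X_1,\dots,X_K$ that are free in each face. By convexity,
$$\sum_i|X_i|\log|X_i|\ge|X|\log|X|-|X|\log(K+1).$$
For $i\ge1$, the union of the $m$ copies of $X_i$ is an antichain of $(u\sigma)^m$, by (a), (b) and Lemma 2. Keep the copies of $X_0$ separate, and make the positions of $\sigma$ singletons. Merging the copies adds $\log m$ for each of the $m\,r(u)$ free positions. ∎

*Proof of Proposition 1.* Let $u_*$ be a cycle of $\mathcal A_{p+1}$ that resets its own face list, and let $q_k$ be the projection of its base state to $\mathcal A_k$. We use downward induction on $k$.

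For $k=p$, put $m=\lfloor n/(2|u_*|)\rfloor$ and $\pi=u_*^{2m}$. By Lemma 8(a,b) with $\sigma=u_*$, the copies of a free position in the even repetitions form an antichain. So do those in the odd repetitions. Lemma 1 gives $r(u_*)=\beta_p|u_*|$, so
$$\Psi(\pi)\ge2m\,r(u_*)\log m=\beta_pn\log n-O(n).$$

For $k<p$, write $q_{k+1}=(q_k,\ell)$ and fix a cycle $\sigma$ of $\mathcal A_k$ that resets $\ell$. Put $\lambda=\lfloor\log n\rfloor$. By induction there is a cycle $u$ at $q_{k+1}$ with
$$\lambda/2\le|u|\le\lambda,\qquad \Psi(u)\ge\lambda T_{k+1}(\lambda)-O(\lambda).$$
Its edges are critical in $G(\mathcal A_k)$, so $r(u)=\beta_k|u|$.

Let $m=\lfloor n/|u\sigma|\rfloor$ and $\pi=(u\sigma)^m$. Then $n-O(\log n)\le|\pi|\le n$. Moreover,
$$m|u|\ge n-O(n/\log n),\qquad m\lambda=O(n),\qquad \log m=\log(n/\log n)+O(1).$$
We also have $0\le T_{k+1}(\lambda)\le\log\lambda$ and $T_{k+1}(\lambda)=T_{k+1}(\log n)+O(1)$. Lemma 8(c) therefore gives
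$$\Psi(\pi)\ge\beta_kn\log\frac n{\log n}+nT_{k+1}(\log n)-O(n)=nT_k(n)-O(n).\qquad∎$$

## C Upper bound

### C.1 Lanes

*Proof of Lemma 9.* Let a position $s$ correspond to the factorization $u=u_1\delta u_2$. Put $g=g(\delta)$ and $z=u_2uu_1$. Call $s$ *rising* if $\mathrm{hi}_z(\delta^-)<g$, and *falling* if $\mathrm{lo}_z(\delta^+)>g$.

Suppose that $s$ is neither. By monotonicity,
$$\mathrm{lo}_z(\delta^-)\le\mathrm{lo}_z(\delta^+)\le g\le\mathrm{hi}_z(\delta^-)\le\mathrm{hi}_z(\delta^+).$$
By Lemma 3, there are cuts
$$\delta^-\xrightarrow{u_2}c\xrightarrow{u}c'\xrightarrow{u_1}g,\qquad \delta^+\xrightarrow{u_2}d\xrightarrow{u}d'\xrightarrow{u_1}g.$$
Thus $e$ contains $(c,c')$ and $(d,d')$. Going through $g$ along $u_1\delta u_2$, it also contains all of $\{c',d'\}\times\{c,d\}$. So these four gaps lie in one class $C_i$. The cuts from $c'$ to $c$ and from $c'$ to $d$ show that $s$ is free in face $i$ of $\hat u$.

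Every non-free position is therefore rising or falling. Name the lane of a rising position by the gap $\mathrm{hi}_{u_2u}(\delta^-)$, and that of a falling position by $\mathrm{lo}_{u_2u}(\delta^+)$.

Let $t$, given by $u'=u'_1\delta'u'_2$, be in the same rising lane $j$ as $s$. The paths $u,w,u'$ have the same map $\mathrm{hi}$, so
$$\mathrm{hi}_{u_2wu'_1}(\delta^-)=\mathrm{hi}_{u'_1}(j)=\mathrm{hi}_{u'_2u'u'_1}(\delta'^-)<g(\delta').$$
Lemma 3 gives $s\prec t$. The falling case is symmetric. ∎

### C.2 Counting

*Proof of Proposition 2.* Let $X$ be a set of positions. List a linear extension of $X$ in increasing order, and replace each position by the name of its block. Let $W(X)$ be the number of words obtained in this way. A linear extension of $\pi$ is determined by its word and by its restrictions to the blocks, so
$$E(\pi)\le W(\pi)\prod_BE(B).\tag{2}$$

For a position $s$ in a node $v$, let $w_v(s)$ be the product of $\omega(u)$ over the nodes $u\in U$ strictly below $v$ such that $s$ is a free position of $\hat u$. Put $C=4K+1$. We claim that, if $v$ has height at most $h$ and $X\subseteq v$, then
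$$W(X)\le C^{h|X|}\prod_{s\in X}w_v(s).\tag{3}$$

At a leaf, $W(X)=1$. At a binary node with children $u_1,u_2$, we have $W(X)\le2^{|X|}W(X\cap u_1)W(X\cap u_2)$, and induction applies.

Now let $v$ be idempotent, with children $u_1,\dots,u_m$. Let $X_0$ consist of the positions of $X$ that are free in the lift of their own child. Divide the other positions into $4K$ parts, according to their lane and to the parity of the index of their child. There are at most $C^{|X|}$ ways to interleave all these parts, so $W(X)$ is at most $C^{|X|}$ times the product of their values of $W$.

In a part $Y\ne X_0$, positions from different children are separated by at least one whole child. Lemma 9 fixes their relative order. Hence
$$W(Y)\le\prod_jW(Y\cap u_j).$$

For $X_0$, put $n_j=|X_0\cap u_j|$. Then
$$W(X_0)\le\binom{|X_0|}{n_1,\dots,n_m}\prod_jW(X_0\cap u_j)\le\prod_j\omega(u_j)^{n_j}\,W(X_0\cap u_j).$$
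The last step is the multinomial theorem with $\sum_j1/\omega(u_j)=1$. Applying the induction hypothesis to each part within each child proves (3).

At the root, (3) gives
$$\log W(\pi)\le Hn\log C+\sum_{u\in U}\bigl(\beta|u|-\operatorname{def}(\hat u)\bigr)\log\omega(u).$$
Along the branch of a block $B$, the factors $\omega$ multiply to $n/|B|$. Therefore
$$\sum_{u\in U}|u|\log\omega(u)\le\sum_{u\ne\text{root}}|u|\log\omega(u)=\sum_B|B|\log\frac n{|B|}\le n\log N.$$
Combining this with (2) proves the proposition. ∎

### C.3 Descending one level

*Proof of Proposition 3.* For (a), apply Proposition 2 with single edges as blocks.

For (b), let $\pi$ have length $n\ge16$. Divide it into $N=\lceil n/\lambda\rceil$ blocks of length at most $\lambda=\lfloor\log n\rfloor$. Every block has $n/|B|\ge\sqrt n$. Its branch has at most $H$ steps, so it contains a node $u(B)$ with
$$\omega(u(B))\ge n^{1/(2H)}.$$

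Call $B$ *exceptional* if the parent of $u(B)$ is binary. Nodes at equal depth are disjoint, so the exceptional blocks have total length at most $2Hn^{1-1/(2H)}$. Since $\log E(B)\le|B|\log\lambda$, they contribute $O(n)$ to Proposition 2.

For any other block, $u(B)\in U$. Let $k_B$ be the number of non-critical edges in the part of the lift of $u(B)$ that lies over $B$. These edges divide $B$ into at most $2k_B+1$ pieces, each a single edge or a path of $\mathcal A'$. A linear extension is determined by its restrictions to the pieces and by their interleaving. Hence
$$\log E(B)\le|B|\log(2k_B+1)+|B|\,\Phi_{\mathcal A'}(\log n).$$

Let $V$ be the number of states of $G(\mathcal A)$, and put $c=1/(2HV^2)$. Blocks with the same $u(B)$ are disjoint parts of that node. Lemma 1 thus gives
$$\sum_{u\in U}\operatorname{def}(\hat u)\log\omega(u)\ge c\log n\sum_Bk_B\ge c\sum_B|B|\,k_B,$$
where $B$ ranges over the non-exceptional blocks.

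The function $\log(2k+1)-ck$ is bounded above for $k\ge0$. So Proposition 2 yields
$$\frac{\log E(\pi)}n\le\beta\log\frac n{\log n}+\Phi_{\mathcal A'}(\log n)+O(1).$$
The first two terms on the right are nondecreasing for $n\ge16$, and shorter paths contribute $O(1)$. Taking the maximum over $n\le x$ proves (b). ∎

### C.4 Proof of Theorem 2

*Upper bound.* Apply Proposition 3(b) to $\mathcal A_1,\dots,\mathcal A_{p-1}$, and Proposition 3(a) to $\mathcal A_p$. This gives $\Phi_{\mathcal A}(n)\le T(n)+O(1)$. Now use (1).

*Lower bound.* Fix paths $u_0$ from the initial state to $q_1$ and $u_1$ from $q_1$ to a final state. Let $P$ be the greatest common divisor of the lengths of the cycles at $q_1$. There is $c_0$ such that every multiple of $P$ that is at least $c_0$ is such a length.

Let $n\equiv|u_0|+|u_1|\pmod P$ be large. Take the cycle of Proposition 1 for the parameter $n-|u_0|-|u_1|-c_0$. With $u_0$, $u_1$ and one padding cycle, it forms an accepting path of length exactly $n$. Extending a path cannot decrease $\Psi$, so Lemmas 2 and 7 give $\log a_n\ge nT(n)-O(n)$.

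If all states are final, omit $u_1$ and pad with a prefix of a power of any cycle at $q_1$. This works for every large $n$.

*Monotonicity.* For $k<p$, Proposition 1 and Lemma 7 give paths of $\mathcal A_{k+1}$ with $\log E\ge\beta_{k+1}n\log n-O(n\log\log n)$. They project to $\mathcal A_k$, so Proposition 3(a) forces $\beta_{k+1}\le\beta_k$.

*Complexity.* A state has at most $(K+1)^K$ face lists, and there are at most $2K$ levels. So all the graphs have size at most $|\mathcal A|\,2^{O(K^2\log K)}$. Recurrence and stability are reachability questions in the product with the at most $K^{2K}$ pairs $(\mathrm{lo},\mathrm{hi})$. Lemma 1 computes the rest. ∎

## D Examples and realizability

### D.1 Examples 2 and 3

We use the estimate
$$(n-j)\log j\le n\log(n/\log n)+O(n)\qquad(1\le j\le n).\tag{4}$$
It is clear for $j\le n/\log n$. For $j=\xi n/\log n$ with $\xi>1$ and $n\ge16$, the excess over $n\log(n/\log n)$ is at most $n(\log\xi-\xi/2)=O(n)$.

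*Example 2.* A *peak* is an entry larger than both its neighbours. Avoiding $231$ and $321$ forces the non-peaks after the first position to increase. Avoiding $15243$ then means that peaks at distance two increase.

Suppose there are $k$ peaks, forming $j$ maximal runs at distance two. Then $2k+j\le n$. Up to $2^{O(n)}$ choices, the permutation is determined by assigning the peak values to the runs, which can be done in at most $j^k$ ways. So (4) gives the upper bound.

Conversely, take $j=\lfloor n/(2\lambda+1)\rfloor$ runs of $\lambda=\lfloor\log n\rfloor$ peaks each. Give the smallest values to the non-peaks, in increasing order. This produces $(j\lambda)!/(\lambda!)^j=2^{O(n)}(n/\log n)^{n/2}$ avoiders.

*Example 3.* Let $A_i,B_i,C_i$ be the times of the events in period $i$, minus $10i$. The $A_i$ decrease and the $B_i$ increase. The $C_i$ increase along each run of consecutive periods that contain $c$.

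Since $A_1\in(-1,0)$, $B_i-A_i\in(2,3)$ and $C_i-A_i\in(4,5)$, all these numbers stay in a fixed bounded interval. Conversely, all choices with these monotonicities in $(-\frac14,0)$, $(2,\frac52)$ and $(4,\frac92)$, respectively, are accepted.

An untimed word with $N$ periods and runs of lengths $k_1,\dots,k_j$ therefore has volume $2^{O(n)}/(N!^2\prod_ik_i!)$. Put $k=\sum_ik_i$, so that $n=2N+k$ and $N\ge k+j-1$. Then $n!$ times this volume is $2^{O(n)}k!/\prod_ik_i!$, where $k\le(n-2j+2)/3$. By (4), this is at most $2^{O(n)}(n/\log n)^{n/3}$. Runs of length about $\log n$ attain the bound.

### D.2 Proof of Theorem 3, item 3

*All profiles.* A structure of depth $0$ is a nonempty set. A structure of depth $k$ is a nonempty set of structures of depth $k-1$ on disjoint supports. The numbers $b^{(k)}_n$ of such structures on $\{1,\dots,n\}$ are Bell's iterated exponential integers [6].

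Write each set in increasing order, and list substructures in increasing order of their minima. Use colours to mark where substructures begin. An order automaton recognizes these words by storing the last entry and the first entry of the current substructure at each depth. We check that
$$\log b_n^{(k)}=n\bigl(L_1(n)-L_{k+1}(n)\bigr)+O(n).$$

The exponential generating functions are $f_0(z)=\exp z-1$ and $f_k=\exp(f_{k-1})-1$. When $z$ is the $k$-fold natural logarithm of $n$, we have $f_k(z)\le\exp n$. Hence $b_n^{(k)}\le n!\exp(n)/z^n$, which is the upper bound.

The lower bound follows by induction on $k$ from
$$b_n^{(k)}\ge\frac{(m\lambda)!}{m!\,(\lambda!)^m}\bigl(b_\lambda^{(k-1)}\bigr)^m,\qquad \lambda=\lfloor\log n\rfloor,\quad m=\lfloor n/\lambda\rfloor.$$

Given a profile with common denominator $D$, run $D$ automata in round robin on separate registers:

- $(1-\beta_1)D$ copies of the automaton for depth $0$;
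- $(\beta_k-\beta_{k+1})D$ copies of the automaton for depth $k$, for each $1\le k<p$;
- $\beta_pD$ copies of an automaton that accepts all permutations.

For $n$ divisible by $D$, the count is the product of the $D$ individual counts at length $n/D$, times a multinomial coefficient at most $D^n$. Its logarithm is $nT(n)+O(n)$.

*All exponents.* The sets $\{21\}$ and $\emptyset$ give $0$ and $1$. Let $\beta=c/D$ with $0<c<D$. Allow exactly those windows of length $2D$ whose $2(D-c)$ smallest entries increase and occupy the positions in some cyclic interval of $D-c$ residues modulo $D$. Call these positions *low*.

On the overlap of two adjacent windows, their two sets of low positions are initial segments of the same order, so they are nested. The overlap contains every residue, so the two intervals of residues coincide. Thus one interval serves for the whole permutation, and all low entries increase.

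There are $\beta n+O(1)$ other positions. Their values determine the permutation, so $\alpha_n\le D\,n^{\beta n+O(1)}$. Giving the smallest values to the low positions shows that $\alpha_n\ge(\lfloor\beta n\rfloor-D)!$ for large $n$. Hence $\beta_1=\beta$. ∎
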